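\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\def\ot{\otimes}\def\we{\wedge}\def\ra{\rightarrow}
\def\CC{\mathbb C}\def\PP{\mathbb P}\def\ZZ{\mathbb Z}
\def\cO{\mathcal O}\def\cP{\mathcal P}\def\cS{\mathcal S}
\def\cE{\mathcal E}\def\cH{\mathcal H}\def\cM{\mathcal M}\def\cN{\mathcal N}
\DeclareMathOperator{\Tor}{Tor}\DeclareMathOperator{\Pf}{Pf}

\title{On the Ideal of the Secant Variety of a Spinor Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the minimal generators of the ideal of the secant variety of every spinor variety. In type $D_n$, $n\ge 7$, they are the cubics found by Manivel and a single irreducible module of quartics. We also decompose the coordinate ring in all degrees, and prove Manivel's stability conjecture on symmetric powers of half-spin representations.
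\end{abstract}

\section{Introduction}

Let $S_+\subset\PP\Delta_+$ be the spinor variety of type $D_n$, and $\sigma(S_+)$ its variety of secant lines, which fills the ambient space when $n\le 6$. For $n=7$, Landsberg and Weyman \cite{LW2} discovered that the ideal of $\sigma(S_+)$ contains no cubic and is generated by quartics. Manivel \cite{M} then found all the cubic equations, for any $n$. They exist exactly when $n\ge 9$. He also singled out a module $V_{\omega_{n-3}+\omega_{n-7}}^\vee$ of quartic equations that do not follow from the cubics. This left open which other generators are needed, in degree four or higher.

Since then, Manivel and Micha\l ek \cite{MM} have described $\sigma(S_+)$ locally in terms of relations between Pfaffians, and Galgano \cite{Ga} has classified its orbits. Chiu, Draisma, Eggermont, Seynnaeve and Tairi \cite{CDEST} have shown that it is cut out in a degree bounded independently of $n$. Their statement is set-theoretic and their bound is not explicit. Generation by cubics is known for secant varieties of Segre--Veronese varieties \cite{Ra} and of sufficiently positive embeddings \cite{CLPS,CP}, but these results do not apply to spinor varieties.

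Our main result, Theorem~\ref{main}, settles the question: \emph{for every $n\ge 7$, the cubics and the module $V_{\omega_{n-3}+\omega_{n-7}}^\vee$ of quartics minimally generate the ideal of $\sigma(S_+)$.} The proof also gives the coordinate ring in every degree (Theorem~\ref{ring}). This extends \cite[Theorem 3]{M} and corrects one family of multiplicities in \cite[Theorem 4]{M}. In Section~\ref{howe} we observe that the conjectures of \cite[Section 5.3]{M} on $S^4\Delta_+$ follow from Howe duality.

The method is to embed $\CC[\sigma(S_+)]$ into the ring of functions of two pure spinors, and to filter this ring by the order of vanishing along the diagonal. Such filtrations come from the theory of Gaussian maps \cite{Wa}, and powers of the ideal of the diagonal are used for secant varieties in \cite{Ve}. The graded pieces are twisted versions of the ring through which Landsberg and Weyman studied the tangent variety \cite{LW1}. In Section~\ref{linear} we use the geometric technique of \cite{We} to show that their resolutions are linear for two steps. The problem is thereby reduced to questions on the conormal bundle of $S_+$. The only delicate one is in degree four, and is solved in Section~\ref{four}.

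\section{Spinor varieties and their vector bundles}

\subsection{Pure spinors}

Let $n\ge 4$ and $G={\rm Spin}_{2n}(\CC)$. We write $V_\kappa$ for the irreducible module of highest weight $\kappa$, so that $\Delta_+=V_{\omega_n}$ with $\omega_n=\frac12(\epsilon_1+\cdots+\epsilon_n)$. Since we deal with functions, we pass to the opposite Borel subgroup and change the signs of all weights. Thus from now on it is $V_\kappa^\vee$ that has highest weight $\kappa$. Let $U$ be the unipotent radical of this Borel subgroup. We put
\[
X=S_+,\qquad L=\cO_X(1),\qquad D=\Delta_+^\vee,\qquad R={\rm Sym}\,D,\qquad A=\CC[X]=R/Q.
\]
The ideal $Q$ is generated by $Q_2$, and $A_d=H^0(L^d)=V_{d\omega_n}^\vee$. Let $C$ be the affine cone over $X$ minus its vertex.

The space $D$ has a basis $x_K$, indexed by the even subsets $K$ of $\{1,\dots,n\}$, of weights $\omega_n-\sum_{i\in K}\epsilon_i$. This identifies it with $\we^{\rm even}E$, where $E$ is the maximal isotropic space with weights $-\epsilon_i$. The highest weight vector is $z=x_\varnothing$. Its divisor on $X$ is reduced and irreducible, since $L$ generates the Picard group. The open set $z\ne0$ of $C$ is parametrized by
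\[
x_K=a\Pf_K(u),
\]
with $a\in\CC^*$ and $u$ a skew-symmetric matrix \cite[Section 2.3]{M}. The group $U$ fixes $a$. It acts on $u$ by all translations and by a maximal unipotent subgroup of $GL_n$. The invariants of the latter subgroup are freely generated by the Pfaffians $\phi_i(u)$ on the last $2i$ indices, $1\le i\le n/2$.

For a partition $\lambda$, we denote by $\lambda'$ its conjugate, by $|\lambda|$ its size, by $\ell(\lambda)=\lambda'_1$ its length, and by $2\lambda$ the partition with doubled parts. Suppose that $\lambda_1\le n$. The weight
\[
\kappa=d\omega_n-\lambda'_n\epsilon_1-\cdots-\lambda'_1\epsilon_n
\]
is dominant if and only if $\lambda'_1+\lambda'_2\le d$. In this case we call $\lambda$ \emph{$d$-admissible}, and we put $W(\lambda,d)=V_\kappa^\vee$. If $\lambda_1>n$ we put $W(\lambda,d)=0$. For example, with $\omega_0=0$,
\[
W((7,3),4)=V_{\omega_{n-3}+\omega_{n-7}}^\vee .
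\]
The highest weight of a component of $D^{\ot i}\ot W(\nu,d-i)$ differs from that of $W(\nu,d-i)$ by a weight of $D^{\ot i}$. So such a component is a $W(\lambda,d)$ with
\begin{equation}\label{pieri}
\nu'_a\le\lambda'_a\le\nu'_a+i\qquad\text{for all }a.
\end{equation}

\subsection{Bott's theorem}\label{bott}

Let $\cE$ be the tautological bundle on $X$, with fiber $E$ at $u=0$. We put $\cS_\alpha(d)=S_{\alpha'}\cE\ot L^d$ (note the conjugate partition). Since $\Omega_X=\we^2\cE$, we have $S^k\Omega_X=\bigoplus_{|\mu|=k}\cS_{2\mu}(0)$.

Fix $d\ge\ell(\alpha)$, and consider the increasing sequence
\[
c_a(\alpha)=\tfrac d2+a-1-\alpha'_a,\qquad 1\le a\le n.
\]
A partition $\lambda$ is $d$-admissible when $|c_1(\lambda)|<c_2(\lambda)$. By Bott's theorem \cite[Chapter 4]{We}, $\cS_\alpha(d)$ has non zero cohomology if and only if $c(\alpha)$ is obtained from $c(\lambda)$, for some $d$-admissible $\lambda$, by a permutation and an even number of sign changes. Its cohomology is then $W(\lambda,d)$, placed in degree
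\begin{equation}\label{degree}
\#\{a<b:\ c_a(\alpha)+c_b(\alpha)<0\}=\sum_{a\in N}(a-1).
\end{equation}
Here $N$ is the set of those $a\ge2$ for which $-c_a(\lambda)$ is an entry of $c(\alpha)$. The pair $(\lambda,N)$ determines $\alpha$.

Let $\cP$ be the bundle of first order principal parts of $L$. There are exact sequences
\[
0\ra\Omega_X\ot L\ra\cP\ra L\ra0,\qquad 0\ra\xi\ra D\ot\cO_X\ra\cP\ra0,
\]
where $\xi$ is the conormal bundle twisted by $L$. The order of vanishing filters $D\ot\cO_X$, with quotients $\we^{2p}\cE\ot L$, and $\xi$ is the part $p\ge2$. Now recall the Cauchy formula
\begin{equation}\label{cauchy}
(\we E)^{\ot k}=\we(E\ot\CC^k)=\bigoplus_{\ell(\alpha)\le k}S_{\alpha'}E\ot S_\alpha\CC^k .
\end{equation}
It shows that the multiplicity space of $\cS_\alpha(k)$ in the graded bundle of $D^{\ot k}\ot\cO_X$ is the sum of the weight spaces of $S_\alpha\CC^k$ whose weights have even entries. For $\xi^{\ot k}$ the entries must be even and at least $4$. In both cases the permutations of the factors act by permutation matrices.

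\subsection{The conormal bundle}

\begin{lemma}\label{divide}
Let $M\subset D^{\ot c}$ be a submodule, and let $\lambda$ be $(c+k)$-admissible with $\ell(\lambda)\le k$. Then every highest weight vector of type $W(\lambda,c+k+1)$ in $M\ot A_{k+1}$ is $z$ times a highest weight vector of $M\ot A_k$.
\end{lemma}

\begin{proof}
Let $\eta=c\omega_n-\lambda'_n\epsilon_1-\cdots-\lambda'_1\epsilon_n$, and let $e_1,\dots,e_n$ be the simple root vectors. By \cite{PRV}, the multiplicity of $W(\lambda,c+k)$ in $M\ot A_k$ is the dimension of the space of vectors of weight $\eta$ in $M$ killed by $e_1,\dots,e_{n-1}$ and $e_n^{k+1}$. The last condition is automatic, since the coefficient of $\epsilon_n$ in $\eta+(k+1)(\epsilon_{n-1}+\epsilon_n)$ exceeds $c/2$. So the multiplicity is the same for $k$ and $k+1$. As multiplication by $z$ is injective, the claim follows.
\end{proof}

The differential of an equation of $X$ is a conormal vector. This defines maps
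\[
\nabla_d:(Q/Q^2)_d\ra H^0(\xi\ot L^{d-1}),\qquad
\Phi_d:\we^2Q_2\ot A_{d-4}\ra H^0(\we^2\xi\ot L^{d-2}),
\]
the second one sending $(q\we q')\ot f$ to $f\,\nabla q\we\nabla q'$.

\begin{proposition}\label{conormal}
The map $\nabla_d$ is surjective for $d\ge3$ and injective for $d\ge5$. The map $\Phi_d$ is surjective for $d\ge6$.
\end{proposition}

\begin{proof}
All three statements hold for large $d$, since the sheaf associated with $Q/Q^2$ is the conormal bundle.

Let $s$ be a highest weight vector of type $W(\lambda,d)$ in $H^0(\we^i\xi\ot L^{d-i})\subset D^{\ot i}\ot A_{d-i}$, where $i=1$ or $2$. Then $\ell(\lambda)\le i$ by \eqref{pieri}. For $m$ large, $z^ms$ is the image of a highest weight vector of $\we^iQ_2\ot A_{d-2i+m}$. If $d-2i\ge i$, this vector is divisible by $z^m$ by Lemma~\ref{divide}. Hence $s$ is in the image, which proves both surjectivity statements.

The algebra $A$ is Koszul \cite{IM}. The syzygies between the quadrics defining a Koszul algebra are generated by linear syzygies and Koszul syzygies (\cite{ACI}, \cite[Proposition 2.8]{Ma}). The latter vanish modulo $Q$. So if $Z\subset Q_2\ot D$ is the space of linear syzygies, the sequence
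\[
Z\ot A_{d-3}\ra Q_2\ot A_{d-2}\ra(Q/Q^2)_d\ra0
\]
is exact. Let $s$ be a highest weight vector of the middle term whose class is killed by $\nabla_d$. Its type satisfies $\ell(\lambda)\le2$. For $m$ large, $z^ms$ comes from a highest weight vector of $Z\ot A_{d-3+m}$, which is divisible by $z^m$ if $d\ge5$. Since $Q_2\ot A$ is torsion free, $s$ comes from $Z\ot A_{d-3}$.
\end{proof}

\section{Decomposition formulas: symmetric powers}\label{howe}

The diagonal action of $G$ on $(\we E)^{\ot d}=\we(E\ot\CC^d)$ commutes with the natural action of $O_d\subset GL_d$. Skew Howe duality (\cite{Ho}, see also \cite{Ne}) is the decomposition
\begin{equation}\label{duality}
\we(E\ot\CC^d)=\bigoplus_{\lambda\ d\text{-admissible}}W(\lambda,d)\ot[\lambda],
\end{equation}
where $[\lambda]$ is the irreducible $O_d$-module labelled by $\lambda$. Let $\cH_d\subset O_d$ be the group of signed permutation matrices.

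\begin{proposition}\label{stable}
For every $d$, the multiplicity of $W(\lambda,d)$ in $S^dD$ is $\dim[\lambda]^{\cH_d}$. In particular it is independent of $n\ge\lambda_1$.
\end{proposition}

\begin{proof}
In \eqref{duality}, the invariants of the sign changes form $D^{\ot d}$, and those of $\cH_d$ form $S^dD$.
\end{proof}

For $d=4$ this is the conjecture of \cite[Section 5.3]{M}, whose multiplicities $e_{i,j}$ and $f_i$ correspond to $\lambda=(j,i)$ and $\lambda=(i,1,1)$. The module $[i]$ consists of the harmonic polynomials of degree $i$, and $[i,1,1]=[i]\ot\det$. The reflection group $\cH_4$ has degrees $2,4,6,8$ and contains $16$ reflections. We thus obtain the two series that were also conjectured there:
\[
\sum_ie_{0,i}t^i=\frac1{(1-t^4)(1-t^6)(1-t^8)},\qquad \sum_if_it^i=\frac{t^{16}}{(1-t^4)(1-t^6)(1-t^8)}.
\]

\section{Decomposition formulas: pairs of pure spinors}

\subsection{Vanishing along the diagonal}

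We view $A\ot A$ as the ring of functions of $(x,y)\in C\times C$, graded by total degree. It is an $R$-algebra through $f\mapsto f(x-y)$, and the image of $R$ is $\CC[\sigma(S_+)]$. Define $F_e\subset A\ot A$ by
\[
(F_e)_d=\{f\in(A\ot A)_d:\ f\text{ vanishes to order at least }d-e\text{ along the diagonal}\}.
\]
Linear forms in $x-y$ vanish on the diagonal, so the $F_e$ form an increasing sequence of $R$-submodules.

The initial form of a function of degree $d$ and order $k$ is a function on the tangent bundle $TC$, of total degree $d$ and of degree $k$ on the fibers. The space of such functions is $H^0(S^k\cP\ot L^{d-k})$. We get an injection of graded $R$-modules
\begin{equation}\label{gr}
F_e/F_{e-1}\hookrightarrow M_e:=\bigoplus_{k\ge0}H^0(S^k\cP\ot L^e),
\end{equation}
where the $k$-th summand has degree $e+k$, and $R$ acts through $D\ra H^0(\cP)$.

Denote by $(a,u)$ and $(b,v)$ the local coordinates of $x$ and $y$, and by $(a,u,\dot a,\dot u)$ those on $TC$. The function $f_i=ab\,\phi_i(u-v)$ is bilinear in $(x,y)$, by the expansion of the Pfaffian of a sum. Its initial form is $g_i=a^2\phi_i(\dot u)$, of order $i$. We put $f_\mu=\prod_if_{\mu_i}$ and $g_\mu=\prod_ig_{\mu_i}$.

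\begin{proposition}\label{cov}
The algebras of $U$-invariants are the polynomial rings
\[
(A\ot A)^U=\CC[a,b,f_1,f_2,\dots],\qquad\cO(TC)^U=\CC[a,\dot a,g_1,g_2,\dots],
\]
and \eqref{gr} is an isomorphism.
\end{proposition}

\begin{proof}
After inverting $a$ and $b$, the two algebras have bases $a^rb^sf_\mu$ with $r,s\in\ZZ$, and $a^r\dot a^sg_\mu$ with $r\in\ZZ$, $s\ge0$. These monomials are distinguished by their weights and bidegrees, so we only have to decide which of them are regular.

Neither $f_i$ nor $g_i$ vanishes on the prime divisor $a=0$. Otherwise its quotient by $a$ would be a regular $U$-invariant function of weight $\omega_n-\epsilon_{n-2i+1}-\cdots-\epsilon_n$, which is not dominant. The functions $b$ and $\dot a$ do not vanish on this divisor either, since it is reduced. So regularity forces $r\ge0$, and in the first case $s\ge0$ by symmetry.

Finally $a,\dot a,g_i$ are the initial forms of $a,a-b,f_i$. Hence the image of \eqref{gr} contains every highest weight vector.
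\end{proof}

Counting the monomials $a^r\dot a^sg_\mu$, we find
\begin{equation}\label{H0}
H^0(S^k\cP\ot L^{d-k})=\bigoplus_{|\mu|\le k\le|\mu|+d-2\ell(\mu)}W(2\mu,d).
\end{equation}
For $d=k$ this formula, like the next lemma, goes back to \cite{LW1}.

\begin{lemma}\label{acyclic}
For $0\le k\le d$, the bundle $S^k\cP\ot L^{d-k}$ has no higher cohomology.
\end{lemma}

\begin{proof}
Its composition factors are the $\cS_{2\nu}(d)$ with $|\nu|\le k$, each occurring once. For such a factor, $c_1+c_3=d+2-\nu'_1-\nu'_2>0$ and $c_1+c_2=d+1-2\ell(\nu)$. By Bott's theorem it can have higher cohomology only when $2\ell(\nu)\ge d+2$. This cohomology is then $H^1=W(2\mu,d)$, where $\mu$ is obtained by shortening the first column of $\nu$ to length $d+1-\ell(\nu)$.

So $W(2\mu,d)$ can occur in higher cohomology only if $|\mu|+d+1-2\ell(\mu)\le k$. In that case it occurs exactly twice in the cohomology of the factors, once in degree zero and once in degree one. Its multiplicities in $H^0$ and $H^1$ of our bundle are therefore equal, and the first one is zero by \eqref{H0}.
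\end{proof}

\subsection{Unordered pairs}

The involution $\iota(x,y)=(-y,-x)$ fixes $x-y$, so $B=(A\ot A)^\iota$ is an $R$-algebra. Put $F_eB=F_e\cap B$. On initial forms of degree $d$ and order $k$, the involution acts by $(-1)^{d+k}$. Hence
\begin{equation}\label{grB}
F_eB/F_{e-1}B=M_e\ \text{ for $e$ even},\qquad F_eB/F_{e-1}B=0\ \text{ for $e$ odd}.
\end{equation}
Note that $\CC[\sigma(S_+)]\subset F_0B$. We will see that equality holds.

\begin{lemma}\label{count}
Let $m(\mu,d)$ be the number of integers $c\equiv|\mu|\pmod2$ such that $2\ell(\mu)\le c\le\min(|\mu|,d)$. Then $(F_0B)_d=\bigoplus_\mu m(\mu,d)\,W(2\mu,d)$.
\end{lemma}

\begin{proof}
The products $(a+b)^r(a-b)^sf_\mu$ form a basis of $(A\ot A)^U$, and their initial forms are linearly independent. Put $c=r+2\ell(\mu)$. Such a product has degree $c+s$ and order $|\mu|+s$, and $\iota$ multiplies it by $(-1)^{c+|\mu|}$.
\end{proof}

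\section{Linear syzygies}\label{linear}

For a graded $R$-module $M$ we write $\Tor_i(M)=\Tor_i^R(M,\CC)$. This is the homology of the Koszul complex $\we^\bullet D\ot M$.

\begin{theorem}\label{vanishing}
For $e\ge2$ and $i\le2$, the space $\Tor_i(M_e)$ is concentrated in degree $e+i$, where it equals $H^0(\we^i\xi\ot L^e)\subset\we^iD\ot A_e$.
\end{theorem}

\begin{proof}
Fix a degree $d=e+k$, and put $j=k-i$. By Lemma~\ref{acyclic}, the exact sequence
\[
0\ra\we^k\xi\ra\we^kD\ot\cO_X\ra\we^{k-1}D\ot\cP\ra\cdots\ra S^k\cP\ra0
\]
becomes an acyclic resolution after twisting by $L^e$. Hence
\[
\Tor_i(M_e)_d=H^j(\we^k\xi\ot L^e).
\]
We suppose that $j\ge1$ and that this space contains $W(\lambda,d)$, and we look for a contradiction.

\smallskip
\emph{First step.} We bound $j$ from both sides. The module $W(\lambda,d)$ is the $j$-th cohomology group of some $\cS_\alpha(d)$ with $\ell(\alpha)\le k$. Let $r\ge2$ be the largest element of the set $N$ in \eqref{degree}. Then $2j\le r(r-1)$. Moreover $-c_r(\lambda)\ge c_1(\alpha)\ge d/2-k$, which reads
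\[
\lambda'_r\ge r-1+e.
\]
On the other hand, $W(\lambda,d)$ occurs in the term $\we^iD\ot H^0(S^j\cP\ot L^e)$ of the Koszul complex. By \eqref{H0} and \eqref{pieri}, there is a partition $\mu$ with $|\mu|\le j$ and $(2\mu)'_a\ge\lambda'_a-i$ for all $a$. Therefore
\[
r(r-1)\ge2j\ge2|\mu|\ge\sum_{a\le r}(\lambda'_a-i)\ge r(r-1+e-i).
\]
Since $e\ge2\ge i$, all these inequalities are equalities. So $e=i=2$, $j=\binom r2$ and $d=\binom r2+4$. The partition $2\mu$ has exactly $r$ columns, so $r$ is even. Finally
\[
\lambda'_1=\cdots=\lambda'_r=r+1,\qquad\lambda'_{r+1}\le2.
\]
For $r=2$ this partition is not $d$-admissible. Thus $r\ge4$.

For this $\lambda$, any $\alpha$ of length at most $k$ contributing $W(\lambda,d)$ has $N\subset\{2,\dots,r\}$, since $-c_a(\lambda)<d/2-k$ for $a>r$. So there is no contribution in degree greater than $j$. There is a unique one $\alpha^+$ in degree $j$, with $N=\{2,\dots,r\}$, and a unique one $\alpha^-$ in degree $j-1$, with $N=\{3,\dots,r\}$. Their conjugates are
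\[
(\alpha^+)'=(k^r,\lambda'_{r+1},\dots),\qquad(\alpha^-)'=(k^{r-2},2r-1,2r-1,\lambda'_{r+1},\dots).
\]

\smallskip
\emph{Second step.} Suppose that $r\ge6$. Let $\mathcal G=(\we^kD\ot\cO_X)/\we^k\xi$. Then $H^j(\we^k\xi\ot L^2)$ is a quotient of $H^{j-1}(\mathcal G\ot L^2)$. If $\cS_\alpha(k)$ is a composition factor of $\mathcal G$, then some weight of $S_\alpha\CC^k$ has an entry at most $2$, so that $\alpha_k\le2$. But $\alpha^-_k\ge r-2\ge4$, a contradiction.

\smallskip
\emph{Third step.} There remains the case $r=4$, where $j=6$, $k=8$ and
\[
\alpha^+=(\lambda_1,\lambda_2,4^6),\qquad\alpha^-=(\lambda_1,\lambda_2,4^5,2).
\]
The bundle $\cS_{\alpha^+}(8)$ must be a factor of $\we^8\xi$. This excludes $\alpha^+=(4^8)$, since permutation matrices act trivially on $\det^4$. We will show that $W(\lambda,10)$ does not even occur in $H^6(\xi^{\ot8}\ot L^2)$.

Let $\mathcal F$ be either $D^{\ot8}\ot\cO_X$ or its subbundle $\xi^{\ot8}$, filtered by $|\alpha|$. The partitions $\alpha^-$ and $\alpha^+$ occur in consecutive steps. By the first step, the multiplicity space of $W(\lambda,10)$ in $H^6(\mathcal F\ot L^2)$ is the cokernel of the connecting map $\partial$ from the multiplicity space of $\alpha^-$ to that of $\alpha^+$.

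The extension between two consecutive steps, and hence $\partial$, depends linearly on the action of the nilradical $\we^2E$ of the isotropy algebra on the fiber. In \eqref{cauchy} this action is the multiplication by $\we^2E\ot\mathsf q$, where $\mathsf q\in S^2\CC^8$ is the sum of the squares of the basis vectors. By Pieri's rule, the equivariant maps
\[
\we^2E\ot S_{(\alpha^-)'}E\ra S_{(\alpha^+)'}E,\qquad\pi:S_{\alpha^-}\CC^8\ot S^2\CC^8\ra S_{\alpha^+}\CC^8
\]
are unique up to scalars. So $\partial(w)=\gamma\,\pi(w\ot\mathsf q)$, with the same constant $\gamma$ for both bundles. We have $\gamma\ne0$ because $H^6(D^{\ot8}\ot L^2)=0$.

We now prove that the transpose of $\partial$ is injective for $\xi^{\ot8}$. Remove a factor $\det^4$ from $S_{\alpha^\pm}\CC^8$. The dual of the first module becomes a space of polynomials $f(x,y)$ in two vectors of $\CC^8$, homogeneous of degree $\lambda_1+\lambda_2-8>0$. By the Borel--Weil theorem, the dual of the second one becomes a space of functions on
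\[
\{(x,y,\zeta)\in\CC^8\times\CC^8\times(\CC^8)^\vee:\ \zeta(x)=\zeta(y)=0\},
\]
quadratic in $\zeta$. By uniqueness of $\pi$, the transpose of $w\mapsto\pi(w\ot\mathsf q)$ is, up to a non zero scalar, the multiplication by $\sum_a\zeta_a^2$.

For $\xi^{\ot8}$ we must take $f$ of even degree in each pair $(x_a,y_a)$. In the product we must keep only the weights for which, for all $a$, the degree in $(x_a,y_a)$ is at least the degree in $\zeta_a$. The transpose of $\partial$ is thus proportional to
\[
f\longmapsto\sum_{a=1}^8f^{(a)}\zeta_a^2,\qquad f^{(a)}=f-f|_{x_a=y_a=0}.
\]
Suppose that this function is zero, and take $x,y$ general. A quadratic form which vanishes on a subspace of codimension two has rank at most four. So at most four of the numbers $f^{(a)}(x,y)$ are non zero. But any four of the $\zeta_a$ are linearly independent on $\langle x,y\rangle^\perp$, so all these numbers vanish. Thus $f$ is constant, hence zero.
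\end{proof}

\section{Products of two quadrics}\label{four}

In this section we treat the degree that Proposition~\ref{conormal} misses and that produces the quartic generators.

\begin{theorem}\label{cokernel}
The cokernel of $\Phi_4:\we^2Q_2\ra H^0(\we^2\xi\ot L^2)$ is zero or isomorphic to $W((7,3),4)$.
\end{theorem}

\subsection{Reduction to a recurrence}

Only the modules $W(\lambda,4)$ with $\ell(\lambda)\le2$ and $|\lambda|$ even occur in $\we^2D\ot A_2$. We fix one of them and write
\[
\lambda=(h+j,h-j),\qquad 0\le j\le h.
\]
Let $\varepsilon_1,\dots,\varepsilon_4$ be the basis of $\CC^4$, and $L_{ab}\in\mathfrak{so}_4$ the infinitesimal rotation $\varepsilon_b\mapsto\varepsilon_a$, $\varepsilon_a\mapsto-\varepsilon_b$. Weights of $[\lambda]$ refer to the torus generated by $L_{12}$ and $L_{34}$.

In \eqref{duality} for $d=2$, the Cartan square $A_2$ is the space of $O_2$-invariants. The group $\cH_2$ is generated by the sign changes and a quarter turn. So $Q_2$ is the part of $D\ot D$ whose $SO_2$-weights lie in $4\ZZ\setminus\{0\}$. Now consider the vectors of $[\lambda]$ that are fixed by the sign changes and are skew under the permutation $(13)(24)$. Among them,
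\begin{itemize}\itemsep=0pt
\item those with weights in $(4\ZZ\setminus\{0\})^2$ form the multiplicity space $\cM$ of $W(\lambda,4)$ in $\we^2Q_2$;
\item those killed by $L_{24}$ form its multiplicity space $\cN$ in $\we^2D\ot A_2$.
\end{itemize}
Up to a scalar, $\Phi_4$ multiplies the second and fourth factors of $D^{\ot4}$. So it induces the orthogonal projection $\cM\ra\cN$, for a Hermitian form invariant under the compact orthogonal group. Its adjoint $\Psi:\cN\ra\cM$, which has the same rank, keeps the weight components in $(4\ZZ\setminus\{0\})^2$ and discards the others.

Let $Y$ be the isotropic plane spanned by $y_1=\varepsilon_1+\sqrt{-1}\,\varepsilon_2$ and $y_2=\varepsilon_3+\sqrt{-1}\,\varepsilon_4$. Then $GL(Y)\subset SO_4$, and $(13)(24)$ is the element of $GL(Y)$ that exchanges $y_1$ and $y_2$. We have $\mathfrak{so}_4=\mathfrak{sl}_2\oplus\mathfrak{sl}(Y)$, and the component of $[\lambda]$ with highest weight $\lambda$ is $S^{2h}\CC^2\ot S^{2j}Y$. If $[\lambda]$ has a second component, a sign change exchanges the two. So $u\in\cN$ is determined by its projection to the first one, which we write
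\[
\sum_{s=0}^{2h}v_s\ot u_s,\qquad u_s=\sum_{|m|\le j}u_s(m)w_m,\qquad w_m=y_1^{j+m}y_2^{j-m}.
\]
Here the $v_s$ form a weight basis, and $v_s\ot w_m$ has weight $(h-s+m,h-s-m)$. Thus $\Psi(u)=0$ implies
\begin{equation}\label{zeros}
u_s(m)=0\quad\text{if $h-s$ is even,}\quad m\equiv h-s\!\!\pmod4,\quad|m|\ne|h-s|.
\end{equation}

The element $K=\sqrt{-1}(L_{13}+L_{24})$ of $\mathfrak{sl}(Y)$ acts by
\begin{equation}\label{K}
Kw_m=\sqrt{-1}\,\big((j-m)w_{m+1}-(j+m)w_{m-1}\big).
\end{equation}
The element $J=\sqrt{-1}(L_{13}-L_{24})$ is conjugate to $K$ by a sign change. It is therefore the sum of the raising and lowering operators of an $\mathfrak{sl}_2$-triple in the first factor. We scale the $v_s$ so that $Jv_s=v_{s-1}+(s+1)(2h-s)v_{s+1}$. The equation $L_{24}u=0$, that is $Ju=Ku$, then gives
\begin{equation}\label{rec}
u_s=p_s(K)u_0,\qquad p_0=1,\quad p_1=K,\quad p_{s+1}=Kp_s-s(2h-s+1)p_{s-1}.
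\end{equation}

Hence $u\mapsto v_0\ot u_0$ embeds $\cN$ into the $GL(Y)$-module $S_\lambda Y=\det^{h-j}\ot S^{2j}Y$. Its image consists of skew vectors with even weights. If $\tau$ denotes the involution $w_m\mapsto w_{-m}$, these conditions read
\begin{equation}\label{parity}
\tau u_0=-(-1)^{h-j}u_0,\qquad u_0(m)=0\ \text{ unless }\ m\equiv h\!\!\pmod2.
\end{equation}
All the composition factors of $\we^2D\ot L^2$ have dominant weights. By Section~\ref{bott}, $\dim\cN$ is thus the dimension of the space \eqref{parity}, which is therefore identified with $\cN$. For the same reason, the multiplicity of $W(\lambda,4)$ in $H^0(\we^2\xi\ot L^2)$ is the dimension of the subspace $\cN'$ defined by
\begin{equation}\label{support}
u_0(m)=0\quad\text{for }|m|>h-4.
\end{equation}
The multiplicity of $W(\lambda,4)$ in the cokernel of $\Phi_4$ is then at most $\dim(\cN'\cap\ker\Psi)$. For $(h,j)=(5,2)$, that is $\lambda=(7,3)$, we have $\dim\cN'=1$. So Theorem~\ref{cokernel} follows from the next lemma.

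\subsection{Solving the recurrence}

\begin{lemma}
If $(h,j)\ne(5,2)$, conditions \eqref{zeros}--\eqref{support} imply that $u_0=0$.
\end{lemma}

\begin{proof}
We may suppose that $h\ge4$. Write $h=H+\eta$ with $H$ even and $\eta\in\{0,1\}$, and put $g=u_\eta=K^\eta u_0$. Since $\tau K=-K\tau$, we have
\begin{equation}\label{sym}
\tau g=-(-1)^jg.
\end{equation}
It is enough to prove that $g=0$. Indeed, suppose that $h$ is odd, $u_0\ne0$ and $Ku_0=0$. Then $u_0$ is a multiple of $(y_1^2+y_2^2)^j$. The second condition in \eqref{parity} forces $j$ to be odd, and the first one then fails.

The vector $g$ is supported on even integers $m$ with $|m|\le H-4+2\eta$. By \eqref{zeros} for $s=\eta$, we can have $g(m)\ne0$ only if $m\equiv H+2\pmod4$. So either $|m|\le H-6$, or $\eta=1$ and $|m|=H-2$.

Let $c=2h$ if $\eta=0$, and $c=6h-2$ if $\eta=1$. The recurrence \eqref{rec} gives
\[
u_{\eta+2}=(K^2-c)g,\qquad u_{\eta+4}=\big(K^4-(2c+8H-8)K^2+\text{constant}\big)g.
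\]
By \eqref{K}, $K^2w_m=\delta_mw_m+\beta_m^+w_{m+2}+\beta_m^-w_{m-2}$, where
\[
\delta_m=2\big(j(j+1)-m^2\big),
\]
and $\beta^\pm_m\ne0$ whenever $|m\pm2|\le j$. Condition \eqref{zeros} for $s=\eta+2$ therefore gives
\begin{equation}\label{row2}
(\delta_m-c)g(m)=0\quad\text{for }|m|\le H-6.
\end{equation}
For $s=\eta+4$ it says that $u_{\eta+4}(m')=0$ when $m'\equiv H\pmod4$ and $|m'|\ne H-4$. Only $g(m'-2)$ and $g(m'+2)$ contribute to this entry. The coefficient of $g(m)$ in $u_{\eta+4}(m\pm2)$ is
\begin{equation}\label{row4}
\beta^\pm_m(\delta_m+\delta_{m\pm2}-2c-8H+8)=\beta^\pm_m\big(2(\delta_m-c)-8(H\pm m)\big).
\end{equation}

\smallskip
\emph{First step.} We show that $g$ vanishes on the range $|m|\le H-6$. Otherwise let $g(m)\ne0$ with $0\le m\le H-6$. By \eqref{row2}, $j(j+1)=m^2+c/2$, and $\pm m$ are the only points of the support of $g$ in this range. The coefficient \eqref{row4} is $-8\beta_m^\pm(H\pm m)$.

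If $m\ge4$, then $g(m-4)=0$. So $u_{\eta+4}(m-2)\ne0$, a contradiction.

If $m\in\{0,2\}$ and $m\le H-10$, then $j(j+1)\ge m^2+m+10$, which implies that $j\ge m+2$. Since $g(m+4)=0$, we get $u_{\eta+4}(m+2)\ne0$, a contradiction.

If $m=H-6=0$, then $(h,j)=(6,2)$ or $(7,4)$. So $j$ is even, and \eqref{sym} gives $g(0)=0$, a contradiction.

If $m=H-6=2$, then $(h,j)=(8,3)$ or $(9,5)$. So $j$ is odd, and $g(2)=g(-2)$ by \eqref{sym}. As $K^2$ commutes with $\tau$, these two entries give equal non zero contributions to $u_{\eta+4}(0)$, again a contradiction.

\smallskip
\emph{Second step.} If $g\ne0$, we now know that $h\ge5$ is odd, that $h-3\le j\le h$, and that the support of $g$ is $\{h-3,3-h\}$.

Suppose that $j$ is odd. For even $m$ with $|m|<h-3$, the equation $g(m)=0$ reads
\[
(j-m+1)u_0(m-1)=(j+m+1)u_0(m+1).
\]
For $m=0$ we get $u_0(-1)=u_0(1)$, while $\tau u_0=-u_0$. Thus $u_0(\pm1)=0$, and then $u_0=0$ by induction and \eqref{support}.

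Suppose that $j=h-1$. By \eqref{row4} with $m=h-3$, we have $u_5(h-1)=-8h\,\beta^+_{h-3}\,g(h-3)\ne0$. This contradicts \eqref{zeros}.

Suppose finally that $j=h-3$. Since $(5,2)$ is excluded, $h\ge7$, and \eqref{zeros} requires $u_7(j)=0$. For odd $s$, the polynomial $p_s$ is divisible by $K$. Let $s!\,\gamma_s$ be the coefficient of $w_j$ in $(p_s/K)w_j$. As $p_7/K$ has degree $6<2j$, we have $u_7(j)=7!\,\gamma_7\,g(j)$. With $t=\tanh\theta$, the recurrence \eqref{rec} is equivalent to
\[
\sum_{s\ge0}p_s(K)\frac{t^s}{s!}=(1-t^2)^he^{\theta K},
\]
and the coefficient of $w_j$ in $e^{\theta K}w_j$ is $\cosh^{2j}\theta$. Hence
\[
\gamma(t):=\sum_{s\ \rm odd}\gamma_st^s=(1-t^2)^h\int_0^t(1-x^2)^{-j-1}dx,
\]
so that $(1-t^2)\gamma'+2ht\gamma=(1-t^2)^3$. This gives $\gamma_1=1$ and
\[
3\gamma_3=-3-(2h-1)\gamma_1,\qquad5\gamma_5=3-(2h-3)\gamma_3,\qquad7\gamma_7=-1-(2h-5)\gamma_5.
\]
So $\gamma_3<0$, $\gamma_5>0$ and $\gamma_7<0$. Thus $u_7(j)\ne0$, and this last contradiction proves the lemma.
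\end{proof}

\section{Equations of the secant variety}

\begin{theorem}\label{ring}
For every $d$,
\[
\CC[\sigma(S_+)]_d=\bigoplus_{\mu_1\le n/2}m(\mu,d)\,W(2\mu,d),
\]
where $m(\mu,d)$ is the number of integers $c\equiv|\mu|\pmod2$ such that $2\ell(\mu)\le c\le\min(|\mu|,d)$.
\end{theorem}

Together with Proposition~\ref{stable}, this gives the decomposition of the ideal in every degree. In degree three the result is due to Manivel \cite[Section 4]{M}. With $\sum_pa_pt^p=1/\big((1-t^2)(1-t^3)\big)$, it reads
\begin{equation}\label{cubics}
I_3(\sigma(S_+))=\bigoplus_{p\ge6}a_{p-6}\,W((2p),3)\ \oplus\ \bigoplus_{p\ge4}a_{p-4}\,W((2p+1,1),3).
\end{equation}

\begin{theorem}\label{main}
For every $n\ge7$, the ideal of the secant variety of the spinor variety of type $D_n$ is minimally generated by the cubics \eqref{cubics} and by one copy of $V_{\omega_{n-3}+\omega_{n-7}}^\vee$ in degree four.
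\end{theorem}

For $n=7$ this is \cite[Theorem 1.3]{LW2}. The next two cases are as follows.

\begin{corollary}
In type $D_8$ the ideal is generated by the quartics $V_{\omega_1+\omega_5}^\vee$. In type $D_9$ it is generated by the cubics $V_{\omega_8}^\vee$ and the quartics $V_{\omega_2+\omega_6}^\vee$.
\end{corollary}

\begin{proof}[Proof of the theorems]
Let $\bar B=B/F_0B$. We compute $\Tor_0$ and $\Tor_1$ of $F_0B$ from the maps $\pi_i:\Tor_i(B)\ra\Tor_i(\bar B)$, for $i\le2$.

\smallskip
\emph{First step.} By \eqref{grB}, $\bar B$ has a filtration with quotients $M_2,M_4,\dots$, which is finite in each degree. Fix $i\le2$ and a degree $d$, and put $e=d-i$. By Theorem~\ref{vanishing}, $\Tor_i(\bar B)_d=0$ unless $e$ is even and $e\ge2$.

In the latter case, $\bar B$ coincides with $F_eB/F_0B$ in degrees at most $e$, so these two modules have the same $\Tor_i$ in degree $d$. Moreover $\Tor_i(F_{e-2}B/F_0B)_d=0$, again by Theorem~\ref{vanishing}. We obtain an injection
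\[
\rho_i:\Tor_i(\bar B)_d\hookrightarrow\Tor_i(M_e)_d=H^0(\we^i\xi\ot L^e).
\]
It is induced by the restriction of Koszul cycles to the diagonal, $\we^iD\ot\bar B_e\ra\we^iD\ot A_e$.

\smallskip
\emph{Second step.} The Koszul homology of $A\ot A$ is the algebra $\Tor^R(A,A)$. In homological degree zero it is $A$, and $\iota$ acts on $A_d$ by $(-1)^d$. In homological degree one it is $Q/Q^2$. The class of $q\in Q_2$ is represented by the cycle
\[
\kappa(q)=\tfrac12\sum_Kx_K\ot\frac{\partial q}{\partial x_K}(x+y),
\]
whose boundary in $R\ot R$ is $q(x)-q(y)$. We have $\iota\kappa(q)=-\kappa(q)$, and $\kappa(q)$ restricts to $\nabla q$ on the diagonal. Taking $\iota$-invariants, we obtain:
\begin{enumerate}\itemsep=0pt
\item $\Tor_0(B)_d$ is zero for odd $d$. For even $d>0$ it is $A_d$, and $\rho_0\pi_0$ is the identity.
\item $\Tor_1(B)_d$ is zero unless $d\ge3$ is odd. It is then $(Q/Q^2)_d$, and $\rho_1\pi_1=\nabla_d$.
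\item For even $d\ge4$ and $f\in A_{d-4}$, the cycles $(f(x)+f(y))\,\kappa(q)\we\kappa(q')$ are $\iota$-invariant. So the image of $\rho_2\pi_2$ contains the image of $\Phi_d$.
\end{enumerate}

\smallskip
\emph{Third step.} By these statements and Proposition~\ref{conormal}, $\pi_0$ is injective in positive degrees and $\pi_1$ is surjective. The long exact sequence shows that $\Tor_0(F_0B)$ is concentrated in degree zero. So $F_0B$ is the image of $R$, that is,
\[
F_0B=\CC[\sigma(S_+)].
\]
Theorem~\ref{ring} now follows from Lemma~\ref{count}.

The space of minimal generators of the ideal is therefore $\Tor_1(F_0B)$. It fits into an exact sequence
\[
0\ra\operatorname{coker}\pi_2\ra\Tor_1(F_0B)\ra\ker\pi_1\ra0.
\]
By the first two steps and Proposition~\ref{conormal}, $\ker\pi_1$ is concentrated in degree three and $\operatorname{coker}\pi_2$ in degree four. By Theorem~\ref{cokernel}, the latter is zero or $W((7,3),4)$.

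It remains to see that this module is needed, for which we follow \cite[Section 6]{M}. For $n=7$ the ideal is non zero, since $\dim\sigma(S_+)\le43<63$, and it contains no cubic. So $W((7,3),4)$ occurs in $R_4$ for $n=7$, and then for all $n\ge7$ by Proposition~\ref{stable}. By Theorem~\ref{ring} it lies in the ideal. All the partitions in \eqref{cubics} have first part at least $9$, so by \eqref{pieri} it does not occur in $D\ot I_3(\sigma(S_+))$.
\end{proof}

\begin{remark}
Because of its weight, the highest weight vector of $W((7,3),4)$ only involves the $x_K$ with $K\subset\{n-6,\dots,n\}$. It is one of the quartics of Landsberg and Weyman for the spinor variety of type $D_7$ on these indices. The quartic generators are thus spanned by the translates of one polynomial, the same for all $n$.
\end{remark}

\begin{remark}
For $d=4$, Theorem~\ref{ring} agrees with \cite[Theorem 4]{M} except for the modules $W((2p),4)=V_{2\omega_n+\omega_{n-2p}}^\vee$ with $p\ge4$ even. Their multiplicity is two, whereas one is stated there. Here is a direct check for $p=4$. If $|K|=4$, the quadric $zx_K-\Pf_K(x_{ij})$ pulls back to $-ab\Pf_K(u-v)$ on $C\times C$. The Laplace expansion of a Pfaffian of size eight then shows that $abf_4$ is the pull-back of a quartic. So is $(a-b)^2f_4$, since $f_4$ is the pull-back of a quadric. These two highest weight vectors are independent. The value two is also the one found in \cite[Section 8]{M} for rational normal curves.
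\end{remark}

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{ACI} Avramov L.L., Conca A., Iyengar S.B., Free resolutions over commutative Koszul algebras, \emph{Math. Res. Lett.} \textbf{17} (2010), 197--210.

\bibitem{CDEST} Chiu C., Draisma J., Eggermont R., Seynnaeve T., Tairi N., Topological Noetherianity of the infinite half-spin representations, arXiv:2403.10274.

\bibitem{CLPS} Choi D., Lacini J., Park J., Sheridan J., Singularities and syzygies of secant varieties of smooth projective varieties, arXiv:2502.19703.

\bibitem{CP} Choi D., Park J., Effective results on projective normality of the first and second secant varieties, arXiv:2606.30002.

\bibitem{Ga} Galgano V., Identifiability and singular locus of secant varieties to spinor varieties, arXiv:2302.05295.

\bibitem{Ho} Howe R., Perspectives on invariant theory: Schur duality, multiplicity-free actions and beyond, \emph{Israel Math. Conf. Proc.} \textbf{8} (1995), 1--182.

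\bibitem{IM} Inamdar S.P., Mehta V.B., Frobenius splitting of Schubert varieties and linear syzygies, \emph{Amer. J. Math.} \textbf{116} (1994), 1569--1586.

\bibitem{LW1} Landsberg J.M., Weyman J., On tangential varieties of rational homogeneous varieties, \emph{J. Lond. Math. Soc.} \textbf{76} (2007), 513--530.

\bibitem{LW2} Landsberg J.M., Weyman J., On secant varieties of compact Hermitian symmetric spaces, \emph{J. Pure Appl. Algebra} \textbf{213} (2009), 2075--2086.

\bibitem{M} Manivel L., On spinor varieties and their secants, \emph{SIGMA} \textbf{5} (2009), 078, arXiv:0904.0565.

\bibitem{MM} Manivel L., Micha\l ek M., Secants of minuscule and cominuscule minimal orbits, \emph{Linear Algebra Appl.} \textbf{481} (2015), 288--312.

\bibitem{Ma} Mastroeni M., Koszul almost complete intersections, \emph{J. Algebra} \textbf{501} (2018), 285--302.

\bibitem{Ne} Neerg\aa rd K., Fock space dualities, arXiv:2005.13843.

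\bibitem{PRV} Parthasarathy K.R., Ranga Rao R., Varadarajan V.S., Representations of complex semi-simple Lie groups and Lie algebras, \emph{Ann. of Math.} \textbf{85} (1967), 383--429.

\bibitem{Ra} Raicu C., Secant varieties of Segre--Veronese varieties, \emph{Algebra Number Theory} \textbf{6} (2012), 1817--1868.

\bibitem{Ve} Vermeire P., Generation and syzygies of the first secant variety, arXiv:0809.4463.

\bibitem{Wa} Wahl J., Gaussian maps and tensor products of irreducible representations, \emph{Manuscripta Math.} \textbf{73} (1991), 229--259.

\bibitem{We} Weyman J., \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Mathematics 149, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
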